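# Four Quantifiers Suffice: Undecidable Diophantine Prefixes over the Integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Diophantine prefixes $\exists\forall\exists\exists$ and $\forall\exists\exists\exists$ are undecidable over $\mathbb Z$, and that $\exists\forall\exists\exists$ and $\exists\exists\forall\exists$ are undecidable over $\mathbb Z$ when the universal quantifier is bounded. For example, no algorithm can tell whether a given polynomial $F$ satisfies
$$\forall a\in\mathbb Z\ \ \exists x,y,z\in\mathbb Z\ \text{ with } F(a,x,y,z)=0 .$$
The shortest mixed prefixes previously known to be undecidable over $\mathbb Z$ had six quantifiers. We also prove that $\exists\forall^n\exists$, with bounded universal quantifiers, is equivalent to Hilbert's Tenth Problem in two unknowns. Together these results classify all mixed prefixes over $\mathbb Z$ with bounded universal quantifiers.

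## 1. Introduction

We classify the mixed quantifier prefixes over the integers, with bounded universal quantifiers, by the difficulty of the corresponding Diophantine sentences. Each is either undecidable or equivalent to deciding whether a plane curve has an integral point. Along the way we lower to four the number of integer quantifiers known to give an undecidable problem.

**Definition 1.** A **prefix** is a word $Q_1\cdots Q_n$ in $\exists$ and $\forall$. It is **decidable** if an algorithm decides the sentence
$$Q_1x_1\cdots Q_nx_n\quad F(x_1,\dots,x_n)=0$$
for arbitrary $F\in\mathbb Z[x_1,\dots,x_n]$, with all variables ranging over $\mathbb Z$. In the **bounded** version each $\forall x_j$ is replaced by $\forall x_j\in[P_j,P_j']$. Here $P_j,P_j'$ are part of the input, and are integer polynomials in the existentially quantified variables preceding $x_j$. We write $\mathrm{HTP}(n)$ for the problem with prefix $\exists^n$.

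Bounded universal quantifiers have been part of the study of Hilbert's Tenth Problem since Davis's normal form [Dav53]. Over the natural numbers, Matiyasevich [Mat72], Matiyasevich and J. Robinson [MR74], and Jones [Jon81] settled all but a few mixed prefixes. Their constructions rely on inequalities, which are costly over $\mathbb Z$: the standard ways of saying $u\ge0$ use three further variables.

The question over $\mathbb Z$ goes back to R. M. Robinson (see [Sun21, Remark 1.1]). Tung [Tun85] proved that $\forall^n\exists$ is decidable and that $\forall^{27}\exists^2$ is not. Sun [Sun21, Theorem 1.1] proved the undecidability of twelve unbounded prefixes, such as $\forall^2\exists^4$, $\forall\exists^7$ and $\exists\forall^6\exists^2$. He also treated six bounded ones, such as $\exists^2\forall^2\exists^2$ and $\exists\forall^5\exists^2$. All of these have at least six quantifiers. Among the cases left open he singled out $\exists\forall^m\exists\forall^n\exists$ for $2\le m\le4$, bounded or not. More recently, Sun and Xie have shown that $\mathrm{HTP}(5)$ is undecidable (see the introduction of [Sun26]).

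A leading bounded $\forall$ is a finite conjunction, and a final $\forall$ over a nonempty range can be absorbed into $F$ [Sun21, §1]. So the bounded problem concerns prefixes that begin and end with $\exists$. Our first main theorem covers all the mixed ones.

**Main Theorem 1.** *Let $Q$ be a prefix that begins and ends with $\exists$ and contains at least one $\forall$. Consider its bounded version over $\mathbb Z$.*

1. *If $\exists$ occurs at least three times in $Q$, then $Q$ is undecidable.*
2. *If $\exists$ occurs exactly twice in $Q$, then $Q$ is Turing equivalent to $\mathrm{HTP}(2)$.*

The decidability of $\mathrm{HTP}(2)$ is a well-known separate problem, which we do not address. Main Theorem 1 follows from one negative and one positive result.

**Main Theorem 2.** *Over $\mathbb Z$, the following prefixes are undecidable:*

1. *$\exists\forall\exists\exists$, bounded or not;*
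2. *$\exists\exists\forall\exists$, bounded;*
3. *$\forall\exists\exists\exists$, unbounded.*

Each of the eighteen prefixes in [Sun21, Theorem 1.1] contains one of these as a subsequence. So do the open prefixes $\exists\forall^m\exists\forall^n\exists$ mentioned above, which are therefore undecidable.

The proofs use neither Pell equations nor the Diophantine representation of recursively enumerable sets. Instead we record a finite invariant set of a Collatz-like map in the divisibility properties of one integer. The records for different points must not interfere with each other, and in parts (1) and (2) we arrange this by placing the invariant set on a linear pattern of primes.

**Main Theorem 3.** *For every $n\ge1$, the bounded prefix $\exists\forall^n\exists$ over $\mathbb Z$ is Turing equivalent to $\mathrm{HTP}(2)$.*

Here we use the method of Rojas [Roj00], who confines the outer variables of a sentence ending in $\forall\exists$ to an effectively constructible variety. For unbounded $\forall$, sentences $\forall x\,\exists y$ are described by polynomial roots and covering congruences [Jon81, Sch82, Tun87]. We need such a description when $x$ only runs through a box whose side may be much smaller than the coefficients.

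Section 2 collects the tools for Main Theorem 2, which is proved in Section 3. Main Theorem 3 is proved in Section 4, and Main Theorem 1 in Section 5. Section 6 lists the unbounded prefixes that remain open.

### 1.1. Primes in Linear Patterns

We use one deep result. It is [GT10, Corollary 1.9], which is unconditional by [GT12, GTZ12].

**The GTZ Theorem.** *Let $\psi_1,\dots,\psi_T:\mathbb Z^2\to\mathbb Z$ be affine-linear forms whose linear parts are pairwise linearly independent. Suppose that for every prime $\ell$ there is a point of $\mathbb Z^2$ at which no $\psi_i$ is divisible by $\ell$. Let $\mathcal K\subset\mathbb R^2$ be an open convex cone containing an integral point at which all the linear parts are positive. Then all the $\psi_i$ are prime at infinitely many points of $\mathcal K\cap\mathbb Z^2$.* ∎

## 2. Background on Conway Maps and Integrality Tests

We write $\mathbb N=\{1,2,\dots\}$. The $\ell$-adic valuation is $v_\ell$, with $v_\ell(0)=\infty$, and $v:=v_2$.

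**Definition 2.** A **Conway map** of modulus $m$ is a map $f:\mathbb N\to\mathbb N$ such that $f(k)/k$ depends only on $\gcd(k,m)$ and involves only primes dividing $m$. We write $\rho_r$ for the value of $f(k)/k$ when $k\equiv r\pmod m$.

Thus $f(kw)=f(k)w$ whenever $\gcd(w,m)=1$. Also, if $\rho_r=p/q$ in lowest terms, then $q$ divides every $k\equiv r\pmod m$.

It is undecidable whether a register machine halts when started with empty registers [Min67]. The next lemma combines Conway's encoding [Con72] with a restarting device of the kind used for periodic configurations in [BCN02].

**Lemma 1.** *From a register machine $\mathcal M$ one can compute a Conway map $f$, of modulus $m$, with the following properties. Let $m_0$ be the product of the primes dividing $m$.*

1. *We have $\gcd(m,10)=1$ and $7\mid m$. If $49\mid k$ then $f(k)=k/7$. If $m_0\mid k$ then $m_0\mid f(k)$.*
2. *If $\mathcal M$ halts, every forward orbit of $f$ is finite. Otherwise every forward orbit is infinite.*

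**Proof:** Form a machine $\mathcal M'$ with two more registers $B,B'$, which works in rounds. A round begins by emptying the registers of $\mathcal M$ and transferring the content of $B'$ to $B$. It then runs $\mathcal M$ from its initial state, moving one unit from $B$ to $B'$ before each step. If $B$ is found empty, $\mathcal M'$ adds $1$ to $B$ and begins a new round. If $\mathcal M$ halts, $\mathcal M'$ begins a new round without adding anything.

From any configuration, $\mathcal M'$ reaches the beginning of a round. If $\mathcal M$ never halts, every later round increases $B+B'$. If $\mathcal M$ halts, then $B+B'$ stops growing once it is large enough, and the rounds repeat.

Assign distinct primes greater than $7$ to the states and registers of $\mathcal M'$. Let $m_0$ be $7$ times their product, and let $m:=m_0^3$. Define $f(k)$ by the first applicable rule below. In the last two rules, $\sigma$ is the number of state primes dividing $k/m_0$, counted with multiplicity.

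- If $49\mid k$, divide by $7$.
- If some prime factor of $m_0$ does not divide $k$, multiply by the least such prime.
- If $\sigma=0$, multiply by the prime of a fixed state. If $\sigma\ge2$, divide by the least state prime dividing $k/m_0$.
- If $\sigma=1$, read $k/m_0$ as a configuration, with register contents given by the exponents of the register primes, and perform one step of $\mathcal M'$.

The multiplier depends only on $\gcd(k,m)$, and (1) is clear. Along any orbit only the last rule applies after finitely many steps. This gives (2). ∎

For the rest of Sections 2 and 3 we fix $\mathcal M$, $f$ and $m$. We also fix an integer $E\ge2$ bounding the numerators and denominators of all the $\rho_r$. By Lemma 1, **$\mathcal M$ halts iff $f$ maps some nonempty finite set into itself.**

**Lemma 2.** *Suppose $\mathcal M$ halts, and let $0<\varepsilon<1$. There is a finite set $O$ of odd positive integers, with largest element $e_0$, such that $f(O)\subseteq O\setminus\{e_0\}$ and the following holds. For arbitrarily large $u$ there is $w\in\mathbb N$, coprime to $2m$, such that*
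$$u\quad\text{and}\quad u_e:=u-20ew\quad(e\in O)$$
*are primes congruent to $7$ modulo $20$ and greater than $(1-\varepsilon)u$.*

**Proof:** Choose $e_0=7^Km_0$ larger than every element of the orbit of $m_0$, and let $O$ be the orbit of $e_0$. This orbit descends to $m_0$ and never returns to $e_0$. Its elements are odd multiples of $m_0$.

Put $u=7+20s$ and $w=1+2mt$. The forms $u$ and $u_e$ in $(s,t)$ have pairwise independent linear parts, which are positive on the cone $0<4me_0t<\varepsilon s$. Modulo $2$ and $5$ the forms never vanish. Modulo a prime dividing $m$ they all equal $u$, which can be made nonzero. Modulo any other prime we can take $w\equiv0$ and $u\equiv1$. So the GTZ Theorem applies, and $20e_0w<\varepsilon u$ on the cone once $s$ is large. ∎

We will use two elementary facts to express several conditions by a single integrality condition.

**(F1)** If rational numbers have pairwise coprime denominators, then their sum is an integer iff each of them is.

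**(F2)** For $\alpha\in\mathbb Q$, $n\in\mathbb Z$ and $\mu\in\mathbb N$, we have $\alpha^\mu+n/\mu\in\mathbb Z$ iff $\alpha\in\mathbb Z$ and $\mu\mid n$. Indeed, $v_\ell(\alpha)<0$ implies $v_\ell(\alpha^\mu)\le-\mu<v_\ell(n/\mu)$.

Let $\mathcal Y$ be the set of integers congruent to $2$, $4$ or $8$ modulo $14$. It contains $2^i$ for every $i\ge1$. It does not contain $0$, $1$, or any $-2^i$.

**Definition 3.** Let $t$ be a tuple of integer parameters, and let $R=B/A$ with $A,B\in\mathbb Q[t,x,y]$.

- A **free test** is a condition "$R(t,x,y)\in\mathbb Z$ for some $y\in\mathcal Y$". Here $A$ must be a polynomial in $y$ alone with no zero in $\mathcal Y$.
- A **root test** is a condition "$R(t,x,y)\in\mathbb Z$ for some $y$ with $y^2=x$", considered for $x\ge0$. Here $A$ and $B$ must have no common zero $(x,y)\in\mathbb C^2$ for any integral $t$, and a pole counts as a non-integer. The function $R$ need not involve $y$.

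A **clause** is a finite disjunction of tests of one kind.

**Lemma 3.** *Let $J$ be prime, and let $C_0,\dots,C_{J-1}$ be clauses of the same kind. One can compute an integer polynomial $F$ such that, for $0\le j<J$ and integral $t$ and $x$,*
$$C_j(t,x)\iff\exists y\,\exists z\ F(t,Jx+j,y,z)=0\qquad\text{(free tests)},$$
$$C_j(t,x)\iff\exists z\ F(t,Jx+j,z)=0\qquad\text{(root tests, }x\ge0).$$

**Proof:** Let $X$ be a new variable. For each test $B/A$ of each clause $C_i$, put $\xi=(X-i)/J$ and form
$$A(t,\xi,y)^3\,(z-\xi)-B(t,\xi,y)^3 .$$
For a free test, substitute $14y+2$, $14y+4$ and $14y+8$ for $y$, and multiply the three results. For a root test, multiply the expressions for $y$ and $-y$, and replace $y^2$ by $\xi$. Let $F$ be the product over all tests, cleared of denominators.

Set $X=Jx+j$. Then $F$ has an integral zero iff $\alpha^3+\xi\in\mathbb Z$ for some test and some admissible $y$, where $\alpha=R(t,\xi,y)$. The number $\alpha$ has degree at most $2$. So the valuation of $\alpha^3$ at a place above $J$, normalized by $v_J(J)=1$, cannot be $-1$. Hence $\xi\in\mathbb Z$, which means $i=j$ and $\xi=x$. Now $\alpha$ is real, has degree at most $2$, and has integral cube, so $\alpha\in\mathbb Z$. The converse is clear. ∎

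Repeating clauses if necessary, we can therefore place any finite conjunction of clauses under a single universal quantifier.

## 3. The Proof of Main Theorem 2

In each of the three parts we compute from $\mathcal M$ a sentence whose truth value tells whether $\mathcal M$ halts.

### 3.1. The Prefix $\exists\forall\exists\exists$

Given $a\ne0$, put $b:=v(a)$. Call $i\in\mathbb N$ **plain** if $2^i-1\mid a$, and **marked** if $2^i-1\mid a+1$. No $i\ge2$ is both. Consider the following conditions.

- **(A1)** Some $i$ with $2\le i<b$ is marked.
- **(A2)** Every $k\ge1$ with $2Ek<(2E-1)b$ is plain.
- **(A3)** If $\rho_r=p/q$ in lowest terms, $1\le h\le b/(2E)$ and $qh\equiv r\pmod m$, then $b-qh$ is plain or $b-ph$ is marked.

**Lemma 4.** *Some $a\neq0$ satisfies (A1)–(A3) iff $\mathcal M$ halts.*

**Proof:** Given such an $a$, let $S$ be the set of $\kappa\in[1,b-2]$ for which $b-\kappa$ is marked. By (A1) it is nonempty. If $\kappa\in S$ then $b-\kappa$ is not plain, so $2E\kappa\le b$ by (A2). In particular $b\ge4$. Applying (A3) with $r\equiv\kappa$ and $h=\kappa/q$ shows that $b-f(\kappa)$ is marked. Since $f(\kappa)\le E\kappa\le b/2\le b-2$, we get $f(S)\subseteq S$. So $\mathcal M$ halts.

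Conversely, apply Lemma 2 with $\varepsilon=1/(2E)$ and put $b:=u$. Each $u_e$ is a prime greater than $b/2$, so it is coprime to every other integer in $[1,b)$. Recall that $\gcd(2^i-1,2^{i'}-1)=2^{\gcd(i,i')}-1$. By the Chinese Remainder Theorem there is an $a$ with $v(a)=b$ for which the $u_e$ are marked and all other $i\in[1,b)$ are plain.

Then (A1) and (A2) hold. In (A3), if $b-qh$ is not plain, then $qh=20ew$ for some $e\in O$. Hence $ph=f(20ew)=20f(e)w$, and $b-ph=u_{f(e)}$ is marked. ∎

We now express these conditions by free tests. The exponent $k$ will be supplied by $v(x)$.

**Valuations.** Let $P\in\mathbb Z[a,x]$ and $0\le r<L$. The test given by
$$R=\tfrac12\bigl(2^{L-r}P/y^L-1\bigr)$$
holds iff $P\neq0$ and $v(P)\equiv r\pmod L$. For the "if" direction take $y=2^{1+(v(P)-r)/L}$. When $P$ and $Q$ are not both zero, $v(P^2+2Q^2)$ is even iff $v(P)\le v(Q)$. So $v(P)\le v(Q)$ and $v(P)>v(Q)$ are also tests.

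**The test $T_0$.** This is given by
$$R=\frac{x}{4y}+\frac{a+1}{2y-1}.$$
It holds if some $i$ with $2\le i<v(x)$ is marked: take $2y=2^i$. By (F1), the converse is true when $x$ is a power of $2$.

**The tests $T(s,\delta)$,** for $1\le s\le E$ and $\delta\in\{0,1\}$. These are given by
$$R=\Bigl(\frac{x^2}{y}\Bigr)^{2E+2}+2V^2+\frac{a+\delta}{y-1},\qquad V:=\frac12\Bigl(\frac{x^sa^{E-s}}{y^E}-1\Bigr).$$
Suppose $ax\ne0$, and put $k:=v(x)$ and $i:=(sk+(E-s)b)/E$. We claim the following.

- (a) If $i$ is an integer with $1\le i\le2k$ and $2^i-1\mid a+\delta$, then $T(s,\delta)$ holds.
- (b) If $x=2^k$ and $T(s,\delta)$ holds, then $i\in\mathbb N$ and $2^i-1\mid a+\delta$.

For (a), take $y=2^i$. For (b), note that $y$ is even. So by (F1) the last term of $R$ and the sum of the first two are both integers. At an odd prime $\ell\mid y$, the first term has valuation $-(2E+2)v_\ell(y)$, while the second has valuation at least $-2Ev_\ell(y)$. This is impossible, so $y$ is a power of $2$. At the prime $2$, the first term has even valuation and the second has odd or infinite valuation. So both are integers, and therefore $V\in\mathbb Z$. This says that $x^sa^{E-s}/y^E$ is odd, whence $y=2^i$ and (b) follows.

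For $\rho_r=p/q$, let $H_r$ be the set of classes $Eh\bmod mE$ with $qh\equiv r\pmod m$. Our clauses are the following.

- **(0)** $a\ne0$.
- **(1)** $v(x)<v(a)$, or $v(x)>v(a)$, or $T_0$.
- **(2)** $v(x)\le v(1)$, or $v(x^{2E})\ge v(a^{2E-1})$, or $T(E,0)$.
- **(3)** For each $r$: $v(x)\ge v(a)$, or $v(x^2)<v(a)$, or $v(ax^{mE-1})$ lies in a class modulo $mE$ outside $H_r$, or $T(q,0)$, or $T(p,1)$.

Note that $v(ax^{mE-1})\equiv b-k\pmod{mE}$. So the first three alternatives of (3) all fail exactly when $k=b-Eh$ for some $h$ as in (A3). In that case the number $i$ attached to $s\in\{p,q\}$ is $b-sh$, and it lies in $[1,2k]$.

If $a\ne0$ satisfies (A1)–(A3), then by (a) all the clauses hold for every $x\in\mathbb Z$. Conversely, suppose the clauses hold for all $x\in[0,a^2]$. Then $a\neq0$, and taking $x=2^k$ with $0\le k\le b$ gives (A1)–(A3) by (b).

Lemmas 3 and 4 now give a polynomial $F$ for which both
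$$\exists a\,\forall X\,\exists y\,\exists z\ F=0\qquad\text{and}\qquad\exists a\ \forall X\in[0,Ja^2+J-1]\ \exists y\,\exists z\ F=0$$
are equivalent to the halting of $\mathcal M$. This proves part (1). ∎

### 3.2. The Bounded Prefix $\exists\exists\forall\exists$

The two outer variables $b_1,c_1$ enter through
$$b:=40b_1+29,\qquad c:=bc_1-2 .$$
Thus $c(c+1)$ is nonzero and coprime to $b$. We now call an integer $x$ **plain** if
$$x\mid bc(c+1)^4\quad\text{or}\quad x\mid b^3c(c+1),$$
and we call an integer $y$ **marked** if $y^2\mid b^2(c+1-y)$. Put $\theta:=(1-\frac1{2E})^2$. Consider the following conditions, for all $x\in[1,b^2-1]$.

- **(B1)** $m\mid c$, $\ x^2+1\mid c$, and $x^2-5\mid c$.
- **(B2)** $\lceil\theta x\rceil$ is plain.
- **(B3)** Either $x$ is plain, or there are a square root $y$ of $x$ and $r\in\{0,4,\dots,4m-4\}$ such that
$$\Bigl(\frac{b^2(c+1-y')}{y'^2}\Bigr)^{4m}+\frac{b-y-r}{4m}\in\mathbb Z,\qquad y':=b-\rho_r(b-y).$$

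By (F2), for integral $y$ the last condition says that $b-y\equiv r\pmod{4m}$ and that $y'$ is marked.

These conditions form a conjunction of clauses of root tests. For (B2) we take one clause for each class of $x$ modulo the denominator of $\theta$. On such a class $\lceil\theta x\rceil$ is a linear polynomial in $x$, and the clause says that $x$ lies in another class or that this polynomial is plain. No numerator vanishes together with its denominator, since $bc(c+1)\neq0$.

By Lemma 3, the existence of $b_1,c_1$ satisfying (B1)–(B3) is therefore a sentence
$$\exists b_1\,\exists c_1\ \forall X\in[J,Jb^2-1]\ \exists z\ F=0 ,$$
in which the range is never empty. Part (2) follows from the next lemma.

**Lemma 5.** *Some $b_1,c_1$ satisfy (B1)–(B3) iff $\mathcal M$ halts.*

**Proof:** Suppose (B1)–(B3) hold. We first factor $b$. A prime $\ell\mid b$ does not divide $10c$. So by (B1) it does not divide $m$, and both $-1$ and $5$ are nonresidues modulo $\ell$. Thus $\ell\equiv3\pmod4$ and $\ell\equiv\pm2\pmod5$.

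Since $|b|\equiv\pm1\pmod5$, the number of prime factors of $b$, counted with multiplicity, is even. Hence $|b|\equiv1\pmod4$, and so $b>0$. Since $b\equiv5\pmod8$, it is not a square, and therefore not a prime power. So $b$ has a divisor $g>1$ with $\gcd(g,b/g)=1$ and $g^2<b$.

Let $S$ be the set of integers $y$ such that
$$0<y<b,\qquad y\equiv1\ (\mathrm{mod}\ 4),\qquad g\mid y,\qquad y^2\text{ is not plain}.$$
Then $g^2\in S$, because $g^4$ divides neither $bc(c+1)^4$ nor $b^3c(c+1)$. Take any $y\in S$ and put $\kappa:=b-y$ and $y':=b-f(\kappa)$. We show that $y'\in S$.

By (B2), every integer in $[1,\lceil\theta(b^2-1)\rceil]$ is plain. So $y^2>\theta b^2$, that is, $\kappa<b/(2E)$. Hence $b/2<y'<b$. The number $4g$ divides $\kappa$ and is coprime to $m$, so it divides $f(\kappa)$. Thus $y'\equiv1\pmod4$ and $g\mid y'$. Now apply (B3) to $x=y^2$. The square root occurring there is congruent to $b$ modulo $4$, so it is $y$ and not $-y$. Hence $y'$ is marked.

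Since $y'\nmid b$, there is a prime $\ell$ with $v_\ell(y')>v_\ell(b)$. As $y'$ is marked, $\ell$ divides $c+1-y'$, and so it divides $c+1$. Then $\ell\nmid bc$, and markedness gives $v_\ell(c+1)=v_\ell(y')$. Hence $y'^2\nmid b^3c(c+1)$. Also $y'^2\nmid bc(c+1)^4$, because $g^2\mid y'^2$. So $y'\in S$. Thus $f$ maps the nonempty finite set $b-S$ into itself, and $\mathcal M$ halts.

Conversely, suppose $\mathcal M$ halts. Apply Lemma 2 with $\varepsilon=1/(4E)$ and $u$ large. Put
$$g:=u_{e_0},\qquad b:=gu,\qquad y_e:=gu_e\quad(e\in O).$$
Since $e_0w$ is odd, $g\equiv u+4\pmod8$. It follows that $b\equiv29\pmod{40}$. We also have $y_e\equiv1\pmod4$ and $(1-\varepsilon)b<y_e<b$. Finally $b-y_e=20ewg$, so $b-f(b-y_e)=y_{f(e)}$.

Call $u$ and the $u_e$ *special* primes. By the Chinese Remainder Theorem choose $c$ such that:

- $c\equiv-2\pmod b$;
- $c+1\equiv y_e\pmod{u_e^2}$ for every $e\in O\setminus\{e_0\}$;
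- $c$ is divisible by every positive integer up to $b^4+m$ that has no special prime factor.

Special primes are large and congruent to $7$ modulo $20$. So they divide none of $m$, $x^2+1$, $x^2-5$, and (B1) holds. Moreover $y_e$ is marked for every $e\ne e_0$, and $u_e$ then divides $c+1$ exactly once.

Let $1\le x<b^2$. Since $b^2<u^4$ and $u$ is large, a special prime divides $x$ at most four times. Also $u^4\nmid x$. Therefore:

- $x\mid bc(c+1)^4$, unless $g^2\mid x$ or $u^2\mid x$;
- $x\mid b^3c(c+1)$, unless $g^4\mid x$ or $u_e^2\mid x$ for some $e\ne e_0$.

We cannot have $u^2u_e^2\mid x$, since $uu_e\ge ug=b$. So if $x$ is not plain, it is a multiple of $y_e^2$ for some $e\in O$. As $2y_e^2>b^2$, in fact $x=y_e^2$.

Now (B2) holds because $y_e^2>(1-\varepsilon)^2b^2>\theta b^2+1$ for large $u$. Condition (B3) holds at $x=y_e^2$ with $y=y_e$, because $f(e)\ne e_0$ and so $y_{f(e)}$ is marked. ∎

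### 3.3. The Prefix $\forall\exists\exists\exists$

Here we use moduli of the kind found in Gödel's $\beta$-function. Let $\mu\in\mathbb N$ be a multiple of $2m$, and of $2pq|p-q|$ for every $\rho_r=p/q\ne1$. Given $n\in\mathbb N$, call $i\in\mathbb N$ **marked** if $n/i$ is an odd integer and $\mu i+1\mid n+1$. Call $n$ **good** if the following hold.

- **(C1)** If $n/i$ is an odd integer and $i$ is congruent modulo $m$ to a power of $2$, then $i$ is marked.
- **(C2)** If $i$ is marked, then so is $f(i)$.

**Lemma 6.** *A good $n$ exists iff $\mathcal M$ halts.*

**Proof:** If $n$ is good, the marked numbers form a finite $f$-invariant set containing $2^{v(n)}$. So $\mathcal M$ halts.

Conversely, suppose the orbit $O_1$ of $1$ is finite. Let $C$ be the product of its elements, so that every prime factor of $C$ divides $m$. Let $w\equiv1\pmod m$ be a large power of $2$. For $d\mid C$ put $\mu_d:=\mu dw+1$, and set
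$$\Lambda:=\prod_{d\in O_1}\mu_d,\qquad\Lambda':=\prod_{d\mid C}\mu_d .$$
For $d\ne d'$ we have $\gcd(\mu_d,\mu_{d'})\mid d-d'$. So for $d\notin O_1$ we get $\gcd(\mu_d,\Lambda)\le C^{|O_1|}<\mu_d$. Thus $\mu_d\mid\Lambda$ iff $d\in O_1$.

The number $\Lambda'$ is coprime to $2m$. In particular its prime factors are odd, so there is a $t$ with both $t$ and $\Lambda t-1$ coprime to $\Lambda'$. By Dirichlet's theorem choose a prime $P>\mu+C$ with
$$P\equiv-1\pmod7,\qquad wCP\equiv\Lambda t-1\pmod{\Lambda'} .$$
Put $n:=wCP$. Then $\mu_d\mid n+1$ iff $d\in O_1$.

The $i$ for which $n/i$ is an odd integer are the numbers $wd$ and $wdP$ with $d\mid C$. If $i=wdP$ were marked, then $\mu i+1$ would divide $\mu-C/d$. This number is odd, hence nonzero, and it is smaller than $\mu i+1$ in absolute value. So the marked numbers are exactly the elements of $wO_1$, and (C2) holds.

An $i$ as in (C1) is coprime to $m$, so it is $w$ or $wP$. But $wP\equiv-1$ is not a power of $2$ modulo $7$. So $i=w$, which is marked. ∎

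Next we list the ways in which $n$ can fail to be good. For $\nu\in\mathbb N$, we have $\nu i+1\nmid n+1$ iff
$$\nu i+1\mid n+1+si+j\quad\text{for some }0\le s<\nu\text{ and }1\le j\le i .$$
So $n$ is not good iff one of the following finitely many systems has a solution with $1\le j\le i$ and $i\equiv r\pmod m$.

1. For $r$ congruent to a power of $2$ and $0\le s<\mu$:
$$2i\mid n+i,\qquad\mu i+1\mid n+1+si+j .$$
2. For $\rho_r=p/q\neq1$ and odd $s\in[1,2p)$ with $p\nmid s$:
$$2pi\mid n+si,\qquad\mu i+1\mid n+1 .$$
3. For $\rho_r=p/q\neq1$, $\ \mu':=\mu p/q$ and $0\le s<\mu'$:
$$2i\mid n+i,\qquad\mu i+1\mid n+1,\qquad\mu'i+1\mid n+1+si+j .$$

The first kind describes a failure of (C1). The second says that $i$ is marked but $n/f(i)$ is not an odd integer. The third says that $i$ is marked but $\mu f(i)+1\nmid n+1$.

In each system the moduli are pairwise coprime for every $i$. This is because $2p\mid\mu$, because $\mu'$ is even, and because a common prime factor of $\mu i+1$ and $\mu'i+1$ would divide $p-q$ and hence $\mu$. Each system implies $i\mid n$, and has the form
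$$\alpha_hi+\beta_h\ \mid\ n+\gamma_hi+\delta_hj+\eta_h\qquad(h=1,2,\dots)$$
with nonnegative integer coefficients and $\alpha_h\ge1$.

Fix a system, and fix $r_1,r_2\in[0,m)$ with $r_1+r_2\equiv r\pmod m$. Let $Y$ range over the even integers congruent to $2^{r_1}$ modulo $2^m-1$. Let $Z$ range over the integers congruent to $2^{r_2}$ modulo $2^m-1$. Put $X:=YZ$ and
$$R:=\frac aX+\sum_h\frac{2^{\eta_h}aX^{\gamma_h}Y^{\delta_h}-1}{2^{\beta_h}X^{\alpha_h}-1}.$$
No denominator vanishes, and $X$ is coprime to the other denominators.

Let $a=2^n$. If $R\in\mathbb Z$, then $X\mid a$ by (F1). The numbers $\pm2^s$ with $0\le s<m$ are distinct modulo $2^m-1$. So $Y=2^j$ and $X=2^i$, with $1\le j\le i$, $\ j\equiv r_1$ and $i\equiv r\pmod m$. The denominators $2^{\alpha_hi+\beta_h}-1$ are now pairwise coprime, so each term of $R$ is an integer. Since $2^A-1\mid2^B-1$ iff $A\mid B$, the pair $(i,j)$ solves the system. Conversely, a solution $(i,j)$ makes $R$ integral for $Y=2^j$, $Z=2^{i-j}$ and the appropriate $r_1,r_2$.

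Write $Y$ and $Z$ as linear polynomials in $x$ and $y$, and clear denominators in the equation $z=R$. Multiplying over all systems and all $r_1,r_2$ gives a polynomial $F_1(a,x,y,z)$. For $a=2^n$ with $n\ge1$, it has an integral zero iff $n$ is not good.

It remains to deal with the other values of $a$. Put
$$F_2:=1-a-x^2-y^2-z^2-z,\qquad F_3:=a-\bigl(4(2x+1)(3y+1)+1\bigr)z .$$
By the three squares theorem, $F_2$ has an integral zero iff $a\le1$. As Tung observed [Tun85], the values of $(2x+1)(3y+1)$ are exactly the nonzero integers. So for $a\ge2$, the polynomial $F_3$ has an integral zero iff $a$ is not a power of $2$. By Lemma 6,
$$\forall a\,\exists x\,\exists y\,\exists z\ \ F_1F_2F_3=0$$
is true iff $\mathcal M$ does not halt. This proves part (3), and with it Main Theorem 2. ∎

## 4. Reducing $\exists\forall^n\exists$ to Plane Curves

We first show that solvability on a large box forces polynomial solutions. The use of small differences of algebraic functions goes back to Dörge's proof of Hilbert's irreducibility theorem [Dör27]. In this section $x=(x_1,\dots,x_n)$.

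**Lemma 7.** *From $n,d,K\in\mathbb N$ one can compute $D,B_0\in\mathbb N$ with the following property. Let $B\ge B_0$ be an integer. Let $F\in\mathbb Z[x,y]$ be nonzero, of degree at most $d$, with coefficients at most $B^K$ in absolute value. Suppose $F(x,\cdot)$ has an integral root for every $x\in\{0,\dots,B\}^n$. Then there are at most $d$ polynomials $P\in D^{-1}\mathbb Z[x]$, of degree at most $d$, such that each satisfies $F(x,P(x))=0$ identically and at every $x\in\mathbb Z^n$ one of them takes an integral value.*

**Proof:** Call $P\in\mathbb Q[x]$ a *section* if $F(x,P(x))=0$ identically. Then $y-P$ divides $F$. So there are at most $d$ sections, each of degree at most $d$. A *cube of side $R$* is an integral translate of $\{1,\dots,R\}^n$. A nonzero polynomial of degree $e$ vanishes at no more than $eR^{n-1}$ points of such a cube. All implied constants below are computable from $n,d,K$, and from $R$ where indicated.

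**Step 1: denominators.** For rational $\delta>0$ choose an integer $R(\delta)>d/\delta$. Suppose $P\in\mathbb Q[x]$ has degree at most $d$ and is integral at $\delta R^n$ or more points of a cube of side $R$, where $R(\delta)\mid R$. Then some subcube of side $R(\delta)$ contains more than $dR(\delta)^{n-1}$ of these points, and the values there determine $P$. Translating that subcube to $\{1,\dots,R(\delta)\}^n$ and using Cramer's rule, we get $P\in D(\delta)^{-1}\mathbb Z[x]$. Here $D(\delta)$ is computable and independent of $R$.

Define $D_0:=1$, and for $0\le t\le d$ put
$$\delta_t:=1/(dD_t^n),\qquad D_{t+1}:=D_tD(\delta_t).$$
Let $D:=D_{d+1}$.

**Step 2: a cube on which the roots are nearly polynomial.** If $B\ge d$, the hypothesis forces $F$ to involve $y$. Let $F_0$ be the product of the distinct irreducible factors of $F$ that involve $y$. Let $\Delta(x)$ be the product of the remaining factors of $F$, the leading coefficient of $F_0$ in $y$, and the discriminant of $F_0$ in $y$. Then $\Delta\in\mathbb Z[x]$ is nonzero and has degree $O(1)$. By Gelfond's bound for factors [BG06, Lemma 1.6.11], all these polynomials have coefficients of size at most $B^{O(1)}$.

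Let $H\ge1$ be the largest absolute value of a coefficient of $\Delta(B\xi)$, as a polynomial in $\xi$. Interpolation on a fixed grid gives $\xi_0\in[\frac13,\frac23]^n$ with $|\Delta(B\xi_0)|\gg H$. The derivatives of $\Delta(B\xi)$ are $O(H)$ on bounded sets. So $|\Delta|\gg H\ge1$ on a complex polydisc of radius $\eta B$ about $B\xi_0$, where $\eta>0$ is computable.

On this polydisc the leading coefficient of $F_0$ is at least $B^{-O(1)}$ in absolute value. So the roots of $F(x,\cdot)$ are given there by at most $d$ holomorphic functions $\varphi_i$. For large $B$ these are bounded by $B^{K'}$, with $K'\in\mathbb N$ computable.

Fix $R>dK'/\delta_d$ divisible by $D$ and by all the $R(\delta_t)$. Let $\mathcal C$ be a cube of side $R$ containing an integral point nearest to $B\xi_0$. For large $B$ it lies in $\{0,\dots,B\}^n$ and in the polydisc. By Cauchy's estimates, each $\varphi_i$ differs on $\mathcal C$ by $O_R(1/B)$ from its Taylor polynomial of degree $K'$.

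**Step 3: frequently integral roots are sections.** Suppose $\varphi_i$ is integral on a set $\mathcal X\subseteq\mathcal C$ with $|\mathcal X|\ge\delta_dR^n$. Consider the rational vectors $(\lambda_x)_{x\in\mathcal X}$ that are orthogonal to all polynomials of degree at most $K'$. This space is spanned by integral vectors with entries $O_R(1)$. For such a vector, $\sum_x\lambda_x\varphi_i(x)$ is an integer of size $O_R(1/B)$. So it is zero once $B$ is large.

Hence $\varphi_i$ agrees on $\mathcal X$ with some $P\in\mathbb Q[x]$ of degree at most $K'$. The polynomial $F(x,P(x))$ has degree at most $dK'$ and vanishes at more than $dK'R^{n-1}$ points of $\mathcal C$. So $P$ is a section.

**Step 4: covering.** Let $\Pi_t$ be the set of sections in $D_t^{-1}\mathbb Z[x]$. These sets increase with $t$ and have at most $d$ elements. So $\Pi_t=\Pi_{t+1}$ for some $t\le d$.

Suppose that at some point of $\mathbb Z^n$ no member of $\Pi_t$ is integral. The same then holds on the whole class of that point modulo $D_t$, and so at $R^n/D_t^n$ points of $\mathcal C$. By hypothesis, some $\varphi_i$ is integral at $\delta_tR^n$ or more of these points. By Step 3 it agrees there with a section, which lies in $\Pi_{t+1}=\Pi_t$ by Step 1. This is a contradiction, so $\Pi_t$ is the required family. ∎

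The next lemma moves an affine curve into the plane without creating integral points. It adapts the weighted sums in the relation-combining theorem of Matiyasevich and J. Robinson [MR75].

**Lemma 8.** *Given equations over $\mathbb Q$ for an affine variety $V\subseteq\mathbb C^N$ of dimension at most $1$, one can compute $G\in\mathbb Z[s,z]$ that has an integral zero iff $V\cap\mathbb Z^N\ne\emptyset$.*

**Proof:** We may assume $V\ne\emptyset$. Write $z_1,\dots,z_N$ for the coordinates. By effective Noether normalization, find an integral linear form $s$ and an integer $D\ge2$ such that each $Dz_i$ satisfies on $V$ a monic equation over $\mathbb Z[s]$. Put
$$\chi:=\sum_{i=1}^Nz_i^{D^i},\qquad W:=D(s^2+2)^\lambda,\qquad\psi:=\chi+\sum_{i=1}^Nz_iW^i ,$$
with $\lambda$ chosen below. We claim that a point of $V$ at which $s$ and $\psi$ are integers is integral.

Such a point is algebraic. For $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, put $\omega_0:=\chi-\sigma\chi$ and $\omega_i:=z_i-\sigma z_i$. Then $\sum_{i=0}^N\omega_iW^i=0$. The $\omega_i$ have bounded degrees and denominators, and their conjugates are bounded by a fixed power of $s^2+2$. So for a computable $\lambda_0$, each $\omega_i$ is zero or has absolute value between $(s^2+2)^{-\lambda_0}$ and $(s^2+2)^{\lambda_0}$. With $\lambda:=2\lambda_0+N$, the last nonzero term of the sum would dominate the others. So all the $\omega_i$ vanish, and the point is rational.

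Therefore $z_i\in D^{-1}\mathbb Z$ for all $i$. Since $D\mid W$, it follows that $\chi\in\mathbb Z$. At any prime $\ell$ we have $v_\ell(z_i)>-D$, so the negative numbers among the $D^iv_\ell(z_i)$ are distinct. As $\chi$ is an integer, there are none. This proves the claim.

The map $(s,\psi):V\to\mathbb C^2$ is finite, so its image is closed. Integral equations for the image can be computed by elimination. Let $G$ be the sum of their squares. ∎

**Proof of Main Theorem 3:** Clearly $\mathrm{HTP}(2)$ is a special case of the prefix. Conversely, consider a sentence
$$\exists a\ \forall x_1\in[P_1(a),P_1'(a)]\cdots\forall x_n\in[P_n(a),P_n'(a)]\ \exists y\ \ F(a,x,y)=0 .$$
We can decide whether some range is empty for some $a$, and in that case the sentence is true. Otherwise, translate the $x_j$ so that all $P_j=0$. Each $P_j'$ is then nonnegative on $\mathbb Z$. So it is either constant or at least $|a|$ for all large $|a|$.

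Expand the constant ranges into a conjunction, and add a dummy variable with range $[0,a^2]$ if no universal variable remains. We obtain finitely many polynomials $F_k(a,x,y)$, each of which must be solvable in $y$ throughout the box. Discard those that are zero. Write each remaining one as $F_k=g_k(a)F_k^*$, with integer polynomials $g_k$ and $F_k^*$, so that $F_k^*(a,\cdot,\cdot)\ne0$ for every $a\in\mathbb C$.

Choose $d$ and $K$ suitable for all the $F_k^*$, and let $D$ be given by Lemma 7. Compute $a_0$ such that for $|a|>a_0$ the $g_k(a)$ are nonzero, the box contains $\{0,\dots,|a|\}^n$, and the size hypotheses of Lemma 7 hold with $B=|a|$.

Call $a\in\mathbb Z$ *covered* if the conclusion of Lemma 7 holds for every $F_k^*(a,\cdot,\cdot)$. Every covered $a$ is a witness for the sentence. Every witness with $|a|>a_0$ is covered. The values $|a|\le a_0$ can be tested directly, so it remains to decide whether a covered $a$ exists.

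Whether a list of polynomials in $D^{-1}\mathbb Z[x]$ has an integral value at every $x\in\mathbb Z^n$ depends only on their classes modulo $\mathbb Z[x]$, and can be checked modulo $D$. So we can enumerate, for all $k$ at once, the finitely many lists of at most $d$ classes of degree at most $d$ with this property.

For each choice, write every polynomial as $P+U$. Here $P$ is a fixed representative of its class and $U$ has unknown integral coefficients, both of degree at most $d$. The identities $F_k^*(a,x,P(x)+U(x))=0$ define an affine variety in the space of $a$ and these coefficients. Its fibers over the $a$-line are finite, because $F_k^*(a,\cdot,\cdot)\ne0$. So it has dimension at most $1$.

A covered $a$ exists iff one of these varieties has an integral point. By Lemma 8, this is a finite disjunction of instances of $\mathrm{HTP}(2)$. ∎

## 5. The Proof of Main Theorem 1

Inserting dummy variables, with range $[0,0]$ if they are universal, shows that a prefix is at least as hard as each of its subsequences. Let $Q$ begin and end with $\exists$, and choose an occurrence of $\forall$ in $Q$.

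**Case I: $Q$ has at least three existential quantifiers.** At least one lies on each side of the chosen $\forall$, and at least two lie on the same side. So $Q$ contains $\exists\forall\exists\exists$ or $\exists\exists\forall\exists$. It is undecidable by Main Theorem 2.

**Case II: $Q$ has exactly two existential quantifiers.** Then $Q=\exists\forall^n\exists$, and Main Theorem 3 applies. ∎

## 6. Conclusion

With bounded universal quantifiers, the classification of prefixes over $\mathbb Z$ now depends only on Hilbert's Tenth Problem itself, in two, three and four unknowns. If $\mathrm{HTP}(2)$ is decidable, as is widely expected, then four is exactly the least length of an undecidable mixed prefix in this setting.

With unbounded universal quantifiers our results are not complete. Consider a prefix ending in $\exists$. By Main Theorem 2 it is undecidable if it has at least three existential quantifiers and some $\forall$ precedes two of them. The prefixes $\forall^n\exists$ are decidable [Tun85]. All other prefixes have the form
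$$\exists^k\forall^n\exists\qquad\text{or}\qquad\forall^m\exists\forall^n\exists\qquad(k,m\ge1,\ n\ge0).$$
The theorem of Sun and Xie, together with Tung's description of the nonzero integers, makes these undecidable for $k\ge4$ and for $m\ge5$. We leave the cases $k\le3$ and $m\le4$ untouched. In particular, we do not settle Sun's conjecture [Sun21, Conjecture 1.1] that $\forall^2\exists^2$ is undecidable.

The construction of Section 3.3 needs its third existential variable even to express that $a$ is not a power of $2$, and we see no way to save it. This leads us to the following guess.

**Conjecture 1.** *The prefix $\forall\exists\exists$ is decidable over $\mathbb Z$.*
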